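# Four boxes beat jittered sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiderlen and Pausinger proved that jittered sampling does not minimise the expected $L_2$-discrepancy among stratified samples from convex equivolume partitions. We give a short proof that re-cuts four grid cubes into four axis-parallel boxes. For every dimension $d\ge2$ and every grid size $m\ge2$, the theorem reduces to
$$12+24+90+180>15\cdot 20 .$$
The gain is $5/4$ times that of the original construction. A separate short argument extends the theorem to the $L_p$-discrepancy and to Hickernell's discrepancy for all $1\le p<\infty$.

## 1. Known results and what is new

Let $m,d\ge2$ and $N=m^d$. An *equivolume partition* $\Omega$ consists of $N$ measurable cells of volume $1/N$ that cover $[0,1]^d$. Its *stratified sample* $P$ has one uniform random point in each cell, chosen independently. Put
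$$
\Delta(x)=\frac{\#(P\cap[0,x])}{N}-x_1\cdots x_d,
\qquad
L_p^p(\Omega)=\int_{[0,1]^d}|\Delta(x)|^p\,dx ,
$$
where $[0,x]=\prod_j[0,x_j]$. As in [1], the *expected $L_p$-discrepancy* means $\mathbb E L_p^p$. *Jittered sampling* uses the grid partition $J$ into cubes of side $1/m$.

**Theorem (Kiderlen–Pausinger [1, Theorem 1]).** *Some equivolume partition $\Omega$ into convex cells satisfies $\mathbb E L_2^2(\Omega)<\mathbb E L_2^2(J)$.*

The assumption $d\ge2$ is implicit in the statement in [1], and it is necessary. For $d=1$, the jittered count in $[0,x]$ takes at most two consecutive values, so it has the least variance of any integer random variable with the same mean.

**Previous proofs.** Pausinger and Steinerberger [6] asked whether jittered sampling is optimal. Kiderlen and Pausinger [1] answered by replacing two corner cubes with two triangular prisms, which gains $\frac25\,3^{-d}N^{-3}$. Their proof starts from a variance identity for general convex bodies. It then finds the piecewise quadratic distribution functions of two triangles and integrates three quartic polynomials over triangles. A second lemma lifts the result to dimension $d$, and a localisation argument transfers it to the unit cube.

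Xian and Xu [3, 4] carried out this calculation for a one-parameter family of equal-volume cuts of the same two cubes. Their computation is longer, and it shows that the cut of [1] is the best in that family. I know of no proof simpler than the one in [1].

**New results.** The main contribution is the proof, in Section 2, of the following stronger form of the theorem.

**Theorem 1.** *For all $m,d\ge2$ there is an equivolume partition $\Omega$ into axis-parallel boxes with*
$$
\mathbb E L_2^2(\Omega)=\mathbb E L_2^2(J)-\tfrac12\,3^{-d}N^{-3}.
$$

Boxes are convex, so this contains the Kiderlen–Pausinger theorem, with an explicit partition and a larger gain. The simplification is that slanted cells are unnecessary. For a box, the relevant integral factors over the coordinates. This removes the integrals over triangles, the lifting lemma and the auxiliary discrepancy on subdomains. The proof keeps from [1, 2] the idea of changing the grid near a corner and the elementary variance identity (1), which is reproved here.

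Section 3 is independent of Section 2. It proves the following extension, which answers open problems (1) and (3) in [1, Section 4]. Hickernell's discrepancy [9] (see also [5]) is defined by letting $H_p^p$ be the sum of $L_p^p$ over the projections of $P$ onto all nonempty sets of coordinates.

**Theorem 2.** *For all $m,d\ge2$ and $1\le p<\infty$ there is an equivolume partition $\Omega$ into convex cells with both*
$$
\mathbb E L_p^p(\Omega)<\mathbb E L_p^p(J)
\qquad\text{and}\qquad
\mathbb E H_p^p(\Omega)<\mathbb E H_p^p(J).
$$

To my knowledge, both theorems are new. Neither proof relies on a cited result.

## 2. The proof of Theorem 1

**Step 1: each cell has a weight.** For a cell $C$, let
$$
q_C(x)=\frac{|C\cap[0,x]|}{|C|},\qquad W(C)=\int_{[0,1]^d}q_C(x)^2\,dx .
$$
The count $\#(P\cap[0,x])$ is a sum of independent Bernoulli variables whose means $q_C(x)$ add up to $Nx_1\cdots x_d$. So $N^2\,\mathbb E\Delta(x)^2$ is its variance, which equals $Nx_1\cdots x_d-\sum_C q_C(x)^2$. Integrating over $x$ gives
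$$
N^2\,\mathbb E L_2^2(\Omega)=\frac N{2^d}-\sum_{C\in\Omega}W(C). \tag{1}
$$
We must therefore increase the total weight.

**Step 2: the weight of a box.** Let $C=\prod_j[1-b_j,\,1-a_j]$. Then $q_C$ is a product of $d$ functions of one variable. The $j$th is first $0$, then rises linearly to $1$ over a length $b_j-a_j$, and then equals $1$ over a length $a_j$. Since $\int_0^1t^2\,dt=\frac13$,
$$
W(C)=\prod_{j=1}^d\Big(\frac{b_j-a_j}3+a_j\Big)=3^{-d}\prod_{j=1}^d(2a_j+b_j). \tag{2}
$$

**Step 3: re-cut four cubes.** To a rectangle $[a,b]\times[a',b']\subseteq[0,6]\times[0,8]$ of area $12$, associate the box
$$
\Big[1-\frac b{3m},\,1-\frac a{3m}\Big]\times\Big[1-\frac{b'}{4m},\,1-\frac{a'}{4m}\Big]\times\Big[1-\frac1m,\,1\Big]^{d-2}.
$$
This box has volume $1/N$, and it lies in the unit cube because $m\ge2$. By (2), its weight is the *score* $(2a+b)(2a'+b')$ divided by $12\cdot3^dN$.

The four $3\times4$ quarters of $[0,6]\times[0,8]$ correspond to four cubes of $J$. Their total score is
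$$(3+12)(4+16)=300.$$
The following four rectangles of area $12$ also tile $[0,6]\times[0,8]$.

| Rectangle | Score |
|---|---|
| $[0,6]\times[0,2]$ | $6\cdot2=12$ |
| $[0,2]\times[2,8]$ | $2\cdot12=24$ |
| $[2,6]\times[2,5]$ | $10\cdot9=90$ |
| $[2,6]\times[5,8]$ | $10\cdot18=180$ |

Their total score is $306$. Replace the four cubes by the four corresponding boxes, and keep all other cells of $J$. By (1), $\mathbb E L_2^2$ decreases by
$$
\frac1{N^2}\cdot\frac{306-300}{12\cdot3^dN}=\tfrac12\,3^{-d}N^{-3}. \qquad\blacksquare
$$

The figure shows the two tilings and their scores, with the corner $(1,\dots,1)$ of the unit cube at the top right.

```
+--------+--------+      +-----------------+
|        |        |      |       12        |
|   48   |   12   |      +-----------+-----+
|        |        |      |           |     |
+--------+--------+      |    90     |     |
|        |        |      +-----------+ 24  |
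|  192   |   48   |      |           |     |
|        |        |      |    180    |     |
+--------+--------+      +-----------+-----+
     total 300                total 306
```

**A check.** For $m=d=2$, formula (1) gives $\mathbb E L_2^2(J)=\frac1{16}\big(1-\frac{300}{432}\big)=\frac{11}{576}$. This agrees with the planar formula $(6m-1)/(36m^4)$ of Kirk and Pausinger [5]. The new partition gives $\frac1{16}\big(1-\frac{306}{432}\big)=\frac7{384}$.

**Why boxes can win.** In the plane, consider a box with sides $\ell_1,\ell_2$ and centre $(1-c_1,1-c_2)$. Its weight is $(c_1-\ell_1/6)(c_2-\ell_2/6)$. For a fixed centre and area, this is largest when $\ell_1/\ell_2=c_1/c_2$. So the square is the best rectangle only on the diagonal.

## 3. A supplement: the proof of Theorem 2

Here we tilt one wall of the grid slightly. This helps to first order and hurts only to second order, so only signs and sizes matter. Tilted walls were studied for $p=2$ by exact calculation in [3, 4], and variations of a cell boundary were used for two points in [7]. Varying two Bernoulli means while fixing their sum is an idea of Hoeffding [8].

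**The tilt.** Scale the cube to $[0,m]^d$, so that every cell has volume $1$. Let $D(x)$ be the number of sample points in $[0,x]$ minus $x_1\cdots x_d$. Then $\mathbb E L_p^p$ is a fixed positive multiple of $\int_{[0,m]^d}\mathbb E|D(x)|^p\,dx$.

Take the cells $A=[0,1]^d$ and $B=[1,2]\times[0,1]^{d-1}$. For $0<\varepsilon<\frac12$, replace their common wall $y_1=1$ by
$$y_1=1+\varepsilon(1-2y_2).$$
The two new cells are convex and have volume $1$.

Write $a=|A\cap[0,x]|$ and $b=|B\cap[0,x]|$, so that $0\le a-b\le1$. The tilt changes these volumes to $a+\delta$ and $b-\delta$, where $|\delta|\le\varepsilon$. With $t_j=\min(x_j,1)$, we have
$$
\delta=\begin{cases}0,&x_1\le1-\varepsilon,\\[2pt] \varepsilon\,t_2(1-t_2)\prod_{j\ge3}t_j,&x_1\ge1+\varepsilon,\end{cases} \tag{3}
$$
because $\int_0^{t}(1-2y)\,dy=t(1-t)$. In particular, $\delta\ge0$ outside the slab $S=\{|x_1-1|<\varepsilon\}$.

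**The gain at one point.** Write $D(x)=Z+\xi+\eta$, where $\xi,\eta\in\{0,1\}$ indicate whether the points of our two cells lie in $[0,x]$. The variables $Z,\xi,\eta$ are independent, and the tilt does not affect $Z$. Checking the four values of $(\xi,\eta)$ gives
$$
|D(x)|^p=|Z|^p+(\xi+\eta)\big(|Z+1|^p-|Z|^p\big)+\xi\eta\,\big(|Z+2|^p-2|Z+1|^p+|Z|^p\big).
$$
The tilt preserves $\mathbb E(\xi+\eta)$ and changes $\mathbb E(\xi\eta)$ from $ab$ to $(a+\delta)(b-\delta)$. So it lowers $\mathbb E|D(x)|^p$ by
$$
G(x)=g(x)\big(\delta(a-b)+\delta^2\big),
\qquad
g(x)=\mathbb E\big(|Z+2|^p-2|Z+1|^p+|Z|^p\big).
$$
The function $g$ is bounded and independent of $\varepsilon$. It is nonnegative by convexity.

**The total gain.** We use three estimates, with constants independent of $\varepsilon$.

1. Outside $S$ we have $G\ge0$, by (3).

2. On $S$ we have $G\ge-\varepsilon\sup g$. The slab has width $2\varepsilon$, so $\int_S G\ge-K\varepsilon^2$ for some constant $K$.

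3. For $x\in U=(\frac32,2)\times(0,1)^{d-1}$, no other cell meets $[0,x]$, so $Z=-x_1\cdots x_d\in(-2,0)$. Then $|Z+2|+|Z|=2$, and convexity gives
$$|Z+2|^p+|Z|^p\ge2>2|Z+1|^p.$$
Thus $g>0$ on $U$. The functions $a-b=(2-x_1)x_2\cdots x_d$ and $\delta/\varepsilon$ are also positive on $U$ and independent of $\varepsilon$. Hence $\int_U G\ge c\,\varepsilon$ for some $c>0$.

Since $U$ is disjoint from $S$, we get $\int G\ge c\,\varepsilon-K\varepsilon^2$. This is positive for all small $\varepsilon$, which proves the claim for $L_p$.

Each remaining term of $\mathbb E H_p^p$ belongs to a proper nonempty set $u$ of coordinates. It is a fixed positive multiple of the integral of $\mathbb E|D|^p$ over the face $\{x:x_j=m\text{ for all }j\notin u\}$. If $1\notin u$, this face misses $S$, because $m\ge2$. If $1\in u$, it meets $S$ in a slab of width $2\varepsilon$. By the pointwise bounds in estimates 1 and 2, each such term increases by at most $O(\varepsilon^2)$. For small $\varepsilon$, the gain of order $\varepsilon$ in the full-dimensional term outweighs them all. $\blacksquare$
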